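\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\cO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ba}{\mathfrak a}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}

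\title[Weak ordinarity, dimension by dimension]{The weak ordinarity conjecture and $F$-singularities, dimension by dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhatt, Schwede and Takagi proved that the weak ordinarity conjecture, taken in all dimensions, is equivalent to the conjecture that multiplier ideals reduce to test ideals for all exponents at a dense set of primes. We show that the first conjecture in dimension $n-1$ is equivalent to the second in dimension $n$, and implies it in codimension $n$ on every variety. We prove the same for non-lc and non-$F$-pure ideals, with no restriction on the singularities, and for Du Bois and $F$-injective singularities. This answers the two questions at the end of their paper. The implications hold one prime at a time. For isolated singularities we find a necessary and sufficient condition, and deduce the conjecture on test ideals for all unibranch plane curves.
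\end{abstract}

\maketitle

\section{Introduction}

Musta\c{t}\u{a} and Srinivas \cite{MS} and Musta\c{t}\u{a} \cite{Mus} showed that two open problems about reduction modulo $p$ are equivalent. One concerns Frobenius on coherent cohomology, and the other concerns multiplier ideals and test ideals on smooth varieties. Bhatt, Schwede and Takagi \cite{BST} extended the equivalence to singular varieties. Here we determine how the two problems match in each dimension, and extend the equivalence to non-lc ideals.

Fix an algebraically closed field $k$ of characteristic zero. Objects over $k$ are given models over a finitely generated $\mathbb Z$-subalgebra $A\subseteq k$. A subscript $s$ denotes the fiber over a closed point $s\in\Spec A$, and $p$ is its characteristic. A statement holds \emph{for general $s$} if it holds for all closed points after $A$ is enlarged. A \emph{triple} $(X,\Delta,\ba)$ consists of a normal variety $X$, an effective $\Q$-divisor $\Delta$ with $K_X+\Delta$ $\Q$-Cartier, and a nonzero ideal $\ba\subseteq\cO_X$.

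\begin{conjecture}[Weak ordinarity, \cite{MS}]\label{cW}
If $V$ is a smooth projective variety of dimension $d$, then for a dense set of $s$ the variety $V_s$ is \emph{weakly ordinary}, that is, Frobenius is bijective on $H^d(V_s,\cO_{V_s})$.
\end{conjecture}

\begin{conjecture}[\cite{MS,BST}]\label{cT}
For every triple there is a dense set of $s$ such that
\begin{equation}\label{T}\tag{T}
\tau(X_s,\Delta_s,\ba_s^\lambda)=\J(X,\Delta,\ba^\lambda)_s\quad\text{for all real }\lambda\ge0.
\end{equation}
\end{conjecture}

The log canonical counterparts of $\J$ and $\tau$ are the maximal non-lc ideal $\J'$ and the non-$F$-pure ideal $\sigma$ of Fujino, Schwede and Takagi \cite{FST}.

\begin{conjecture}[cf.\ \cite{FST,Sta}]\label{cS}
For every triple there is a dense set of $s$ such that
\begin{equation}\label{S}\tag{S}
\sigma(X_s,\Delta_s,\ba_s^\lambda)=\J'(X,\Delta,\ba^\lambda)_s\quad\text{for all real }\lambda\ge0.
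\end{equation}
\end{conjecture}

Two questions were left open in \cite{BST}. First, the proof there of Conjecture \ref{cT} in dimension $n$ uses Conjecture \ref{cW} in dimension $n$, and \cite[Remark 5.5]{BST} asks whether dimension $n-1$ suffices. The converse in \cite{Mus} uses an affine space whose dimension depends on a projective embedding of $V$.

Second, \cite[Question 5.6]{BST} asks whether Conjecture \ref{cW} implies a statement such as Conjecture \ref{cS}. Takagi \cite{Tak13} proved the implication at a fixed rational exponent where $\J'=\cO_X$. The most general result we know is due to St\"abler \cite{Sta}. He treats klt pairs $(X,\Delta)$, and log canonical pairs for which $\ba$ is locally principal and vanishes on the non-klt locus. He also shows that Conjecture \ref{cS} in all dimensions implies Conjecture \ref{cW}, and he leaves the plt case as a question.

We answer both questions. A statement about $X_s$ holds \emph{in codimension $n$} if it holds outside a closed subset of dimension less than $\dim X-n$. When $\dim X\le n$, this means that it holds everywhere.

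\begin{theoremA}
For each $n\ge2$ the following are equivalent.
\begin{itemize}
\item[(i)] Conjecture \ref{cW} holds in dimension $n-1$.
\item[(ii)] Conjecture \ref{cT} holds in dimension $n$.
\item[(iii)] Conjecture \ref{cS} holds in dimension $n$.
\item[(iv)] Every Du Bois scheme of dimension $n$ over $k$ has dense $F$-injective type.
\end{itemize}
They imply the conclusions of \textup{(ii)--(iv)} in codimension $n$ for $X$ of arbitrary dimension, with one dense set for any finite collection of data. They follow from Conjecture \ref{cT} for homogeneous polynomials in $n+1$ variables.
\end{theoremA}

This is a consequence of an unconditional comparison of sets of primes.

\begin{theoremB}[Theorems \ref{tDB}, \ref{tmain} and \ref{tcone}]
Let $n\ge 2$.
\begin{itemize}
\item[(a)] Given finitely many triples and Du Bois schemes, there is a smooth projective variety $V$ of dimension $n-1$ with the following property. For general $s$ with $V_s$ weakly ordinary, the triples satisfy \eqref{T} and \eqref{S}, and the Du Bois schemes have $F$-injective reduction, all in codimension $n$.
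\item[(b)] Given a smooth projective variety $V$ of dimension $n-1$, there are a triple and a Du Bois variety $X'$, both of dimension $n$, and a homogeneous polynomial $g$ in $n+1$ variables with the following property. For general $s$, each of the following forces $V_s$ to be weakly ordinary: \eqref{T} for the triple, \eqref{S} for the triple, $F$-injectivity of $X'_s$, and \eqref{T} for $g$.
\end{itemize}
\end{theoremB}

For isolated singularities the sufficient condition can be replaced by an exact one.

\begin{theoremC}[Theorem \ref{tiso} and Corollary \ref{cbranch}]
Suppose that $f$ defines an isolated hypersurface singularity. For general $s$, property \eqref{T} for $f$ is equivalent to the bijectivity of Frobenius on one explicit cohomology group of an exceptional divisor. If $f\in k[x,y]$ is reduced and all its singularities are unibranch, then there is an $m$ such that \eqref{T} holds for all general $s$ with $p\equiv1\pmod m$.
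\end{theoremC}

The last assertion puts no condition on the support or the coefficients of $f$; compare Shibuta's result \cite{Shi} for polynomials with affinely independent support. We do not prove the conjectures in general. Since every abelian variety is a quotient of a Jacobian, Theorem A shows that Conjecture \ref{cT} for surfaces over $\overline\Q$ is already equivalent to the existence of infinitely many ordinary primes for every abelian variety over a number field.

Our starting point is the argument of \cite[Theorem 5.10]{MS}, which proves surjectivity of a trace map from bijectivity on twisted global sections. We use that bijectivity, unlike surjectivity, passes to subobjects. This lets us remove the top-dimensional contribution, which is handled unconditionally by the theorem of Hara and Mehta--Srinivas. We also realize $\J$ and $\J'$ directly as eigenspaces of logarithmic forms on cyclic covers, instead of obtaining $\sigma$ by perturbing a test ideal. The same shift in dimension appears for isolated singularities in \cite{FT} for $F$-purity and in \cite{SrT} for $F$-nilpotence. Weak ordinarity is applied to the $F$-nilpotence of non-isolated singularities in \cite{DW}.

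\section{Preliminaries}

The properties of reductions that we consider are unaffected by finite extensions of the residue field. Hence their validity on a dense set does not depend on the model. Non-effective $\Delta$ are allowed in \cite{BST}; that case of Conjecture \ref{cT} reduces locally to ours by adding a Cartier divisor. Throughout, $\epsilon$ is a sufficiently small positive rational number.

\begin{definition}
Let $\pi:Y\to X$ be a projective log resolution of a triple. Write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ and $\ba\cO_Y=\cO_Y(-G)$. Let $E$ be a reduced simple normal crossing (snc) divisor containing the exceptional divisors and the supports of $\Delta_Y$ and $G$. The \emph{multiplier ideal} and the \emph{maximal non-lc ideal} are
\[
\J(\lambda)=\pi_*\cO_Y(-\lfloor\Delta_Y+\lambda G\rfloor),\qquad
\J'(\lambda)=\pi_*\cO_Y(-\lfloor(1-\epsilon)(\Delta_Y+\lambda G)\rfloor).
\]
For a component $P$ of $E$ put
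\[
w_P(h)=\ord_P(h)+1-\mult_P(\Delta_Y+\lambda G).
\]
If $X$ is affine, a regular function $h$ lies in $\J(\lambda)$ exactly when all $w_P(h)>0$, and in $\J'(\lambda)$ exactly when all $w_P(h)\ge0$.
\end{definition}

\begin{lemma}\label{lspread}
After enlarging $A$, the ideals $\J(\lambda)_s$ and $\J'(\lambda)_s$ are given by the same formulas on $Y_s$, for all $s$ and $\lambda$. There is an integer $b\ge0$ such that
\[
\J(\lambda+1)_s=\ba_s\J(\lambda)_s,\qquad \J'(\lambda+1)_s=\ba_s\J'(\lambda)_s
\]
for all $s$ and all $\lambda\ge b$.
\end{lemma}

\begin{proof}
Each ideal has the form $\pi_*\mathcal L(-lG)$, with $l\ge0$ and $\mathcal L$ in a finite set of line bundles. For large $\lambda$, adding $1$ to $\lambda$ adds $1$ to $l$. Each module $\bigoplus_{l}R^i\pi_{A*}\mathcal L_A(-lG_A)$ is finitely generated over the Rees algebra of $\ba_A$ \cite[Corollaire 3.3.2]{EGA}. By generic freeness we may assume that all these modules are flat over $A$, so their formation commutes with base change. Finite generation for $i=0$ gives $b$.
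\end{proof}

We turn to characteristic $p$. Let $X$ be a normal affine variety over a finite field. We write $q=p^e$ and usually omit $F^e_*$ from the notation. The trace of Frobenius is the Cartier operator $C$ on rational top forms. It commutes with separable pullback and satisfies
\[
C(h^p\theta)=hC(\theta),\qquad \ord_P(C\theta)+1\ge(\ord_P\theta+1)/p
\]
for every prime divisor $P$ on a normal model of $X$.

Fix a rational top form $\eta\neq0$ and put $K_X=\Div\eta$. By duality, the nonzero elements of $\cD_e=\Hom(F^e_*\cO_X(\lceil(q-1)\Delta\rceil),\cO_X)$ are the maps
\[
h\longmapsto C^e(\psi h\eta)/\eta\qquad\text{with}\quad\Div\psi\ge(q-1)(K_X+\Delta).
\]
These maps are closed under composition.

\begin{definition}
For an ideal $I$ put
\[
\Phi_\lambda(I)=\sum_{e\ge1}\sum_{\phi\in\cD_e}\phi\big(\ba^{\lceil\lambda(q-1)\rceil}I\big).
\]
The \emph{test ideal} $\tau(\lambda)$ is the smallest nonzero $I$ with $\Phi_\lambda(I)\subseteq I$. The \emph{non-$F$-pure ideal} $\sigma(\lambda)$ is the stable member of the descending chain $\Phi_\lambda^l(\cO_X)$, which exists by \cite{Bli}. It contains every $I$ with $I\subseteq\Phi_\lambda(I)$. Both ideals commute with localization.

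In \cite{FST} the powers of $\ba$ are replaced by their integral closures. We denote the resulting ideal by $\bar\sigma(\lambda)\supseteq\sigma(\lambda)$.
\end{definition}

The next two lemmas are essentially known; see \cite{BSTZ}, \cite{Tak04} and \cite[Theorem 15.2]{FST}. We include the proofs of the forms that we use.

\begin{lemma}\label{lformal}
The ideals $\tau(\lambda)$ and $\sigma(\lambda)$ decrease with $\lambda$, and the following hold.
\begin{itemize}
\item[(i)] $\ba\tau(\lambda)\subseteq\tau(\lambda+1)$ and $\ba\sigma(\lambda)\subseteq\sigma(\lambda+1)$.
\item[(ii)] Suppose that $I\subseteq\sum_{\phi\in\cD_e}\phi(\ba^{\lceil t(q-1)\rceil}I)$ for infinitely many $e$. Then $I\subseteq\sigma(t)$. If also $I\subseteq\tau(0)$, then $I\subseteq\tau(\lambda)$ for all $\lambda<t$.
\item[(iii)] Suppose that $\Delta=0$, $\Div\eta=0$ and $\ba=(f)$. For every integer $a\ge0$ and every $t\ge0$,
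\[
\tau\big((a+t)/q\big)\,\eta\subseteq C^e\big(f^a\tau(t)\eta\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Monotonicity is immediate. We have $\ba\Phi_\lambda(I)\subseteq\Phi_{\lambda+1}(\ba I)$. Applying this to $I=(\tau(\lambda+1):\ba)$ and to $I=\sigma(\lambda)$ gives (i).

The first part of (ii) is clear. For the second, choose $0\ne c\in\tau(\lambda)$. The ideal $\sum_{e'\ge0}\sum_{\phi'\in\cD_{e'}}\phi'(c\cO_X)$ is stable under $\Phi_0$, so it contains $\tau(0)$. For $\phi\in\cD_e$ and $q'=p^{e'}$,
\[
\phi\big(\ba^{\lceil\lambda q\rceil}\phi'(c\cO_X)\big)\subseteq\phi\phi'\big(\ba^{q'\lceil\lambda q\rceil}c\big)\subseteq\tau(\lambda).
\]
Hence $\phi(\ba^{\lceil\lambda q\rceil}\tau(0))\subseteq\tau(\lambda)$. Now take $e$ so large that $t(q-1)\ge\lambda q$.

For (iii) put $t'=(a+t)/q$. We have $q\lceil t'(q'-1)\rceil+a\ge aq'+\lceil t(q'-1)\rceil$, and therefore
\[
C^{e'}\Big(f^{\lceil t'(q'-1)\rceil}C^e\big(f^a\tau(t)\eta\big)\Big)
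\subseteq C^e\Big(f^aC^{e'}\big(f^{\lceil t(q'-1)\rceil}\tau(t)\eta\big)\Big)
\subseteq C^e\big(f^a\tau(t)\eta\big).
\]
So the nonzero ideal $C^e(f^a\tau(t)\eta)/\eta$ is stable under $\Phi_{t'}$.
\end{proof}

When the triple is defined over $k$, the symbols $\tau(\lambda)$ and $\sigma(\lambda)$ refer to its reduction at $s$.

\begin{lemma}\label{leasy}
For general $s$ and all $\lambda$ we have $\tau(\lambda)\subseteq\J(\lambda)_s$ and $\bar\sigma(\lambda)\subseteq\J'(\lambda)_s$. In particular, \eqref{S} implies the same equality for $\bar\sigma$.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine, and we work on $Y_s$ by Lemma \ref{lspread}. Let $\phi\in\cD_e$ be given by $\psi$, and let $c$ lie in the integral closure of $\ba^{\lceil\lambda(q-1)\rceil}$. Put $\gamma=\ord_P\eta+\mult_P(\Delta_Y+\lambda G)$. Pulling back the inequality for $\Div\psi$ gives
\[
\ord_P(\psi ch\eta)+1\ge q\gamma+w_P(h),\qquad\text{and so}\qquad w_P(\phi(ch))\ge w_P(h)/q.
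\]
Thus $\J(\lambda)_s$ is stable under $\Phi_\lambda$. The ideal $\bar\sigma(\lambda)$ is generated by elements $\phi(ch)$ with $h\in\bar\sigma(\lambda)$ and $e\ge1$. If the minimum $w$ of $w_P$ on it were negative, we would get $w\ge w/p$, which is absurd.
\end{proof}

We also need the comparison theorem without an ideal; see \cite[Proposition 2.11]{BST} for this formulation.

\begin{proposition}[\cite{Har,MeS,Tak04}]\label{pknown}
For general $s$ we have $\tau(0)=\J(0)_s$. If $\rho:Z\to W$ is a resolution of a normal variety, then for general $s$ the sheaf $(\rho_*\omega_Z)_s$ is the test module $\tau(\omega_{W_s})$. In particular, $C$ is surjective on it.
\end{proposition}

\section{A result on trace maps in a fixed dimension}

\begin{definition}
Let $d\ge1$. A property of $s$ holds \emph{at the $d$-ordinary points} if there is a smooth projective variety $V$ of dimension $d$ such that the property holds for all general $s$ with $V_s$ weakly ordinary.
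\end{definition}

The following lemma, a variant of \cite[Lemma 4.3]{BST}, shows that this notion is closed under finite conjunctions. We use that fact without further comment.

\begin{lemma}\label{lone}
Let $V_1,\dots,V_r$ be smooth projective varieties of dimension at most $d$. At the $d$-ordinary points, Frobenius is bijective on every $H^i(V_{j,s},\cO)$. The variety $V$ can be chosen with $\omega_V$ ample.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. For $1\le i\le\dim V_j$, let $V_{ij}$ be a general linear section of $V_j$ of dimension $i$. By Kodaira vanishing, $H^i(V_j,\cO)$ injects into $H^i(V_{ij},\cO)$. Fix an elliptic curve $\Lambda$ and put $W_{ij}=V_{ij}\times\Lambda^{d-i}$, so that
\[
H^d(W_{ij},\cO)=H^i(V_{ij},\cO)\otimes H^1(\Lambda,\cO)^{\otimes(d-i)}.
\]
Let $V\subseteq\PP^{d+1}\times\prod W_{ij}$ be a general $d$-dimensional complete intersection of sufficiently ample divisors. Then $\omega_V$ is ample. Moreover $V$ surjects onto each $W_{ij}$, so $H^d(W_{ij},\cO)$ injects into $H^d(V,\cO)$.

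These injections persist for general $s$ and commute with Frobenius. If $V_s$ is weakly ordinary, Frobenius is therefore injective, hence bijective, on each finite group $H^i(V_{j,s},\cO)$.
\end{proof}

\begin{definition}
A \emph{Cartier system} on a scheme of finite type over $k$ is a coherent sheaf $N$, together with a model and maps $C:F_*N_s\to N_s$ for general $s$. A morphism is a map of sheaves whose reductions commute with $C$ for general $s$. By generic flatness, Cartier systems form an abelian category. We write $\Sigma(N_s)$ for the support of the cokernel of $C$.

Fix a projective space $\PP$. Let $\cC_l$ be the smallest class of Cartier systems on $\PP$ that is closed under subobjects, quotients and extensions, and contains $R^ih_*\omega_Z$ for every $i$ and every morphism $h:Z\to\PP$ with $Z$ smooth projective of dimension at most $l$.
\end{definition}

For an exact sequence $0\to N'\to N\to N''\to0$ we have
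\[
\Sigma(N''_s)\subseteq\Sigma(N_s)\subseteq\Sigma(N'_s)\cup\Sigma(N''_s).
\]
There is no such formal bound for $\Sigma(N'_s)$, which is why the next proposition is needed.

\begin{proposition}\label{pcontrol}
Let $N\in\cC_l$. At the $d$-ordinary points, $\Sigma(N_s)$ is empty if $l\le d$, and has dimension less than $l-d$ if $l>d$.
\end{proposition}

\begin{proof}
For a hypersurface $H\subseteq\PP$, make $N(H)$ a Cartier system by
\[
C_H:F_*(N_s(H_s))\longrightarrow F_*(N_s(pH_s))=(F_*N_s)(H_s)\xrightarrow{\ C\ }N_s(H_s).
\]
Wherever $C_H$ is surjective, so is $C$.

Suppose first that $l\le d$. Call $N$ \emph{good} if, for a general $H$ of each sufficiently large degree, $C_H$ is bijective on $H^0(N_s(H_s))$ at the $d$-ordinary points. The proposition holds for good $N$, because $N_s(H_s)$ is globally generated. By Serre vanishing, a given short exact sequence of Cartier systems gives a short exact sequence of these finite groups. An endomorphism of a finite abelian group is bijective exactly when it is bijective on a given stable subgroup and on the quotient. Hence goodness passes to subobjects, quotients and extensions.

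It remains to show that $N=R^ih_*\omega_Z$ is good when $\dim Z\le d$; here we follow \cite{MS}. The divisor $D=h^*H$ is smooth or empty, and the Leray spectral sequence gives
\[
H^0(N_s(H_s))=H^i(Z_s,\omega_{Z_s}(D_s)).
\]
On this group $C_H$ is dual to Frobenius on $H^{\dim Z-i}(Z_s,\cO(-D_s))$. Now apply Lemma \ref{lone} to $Z$ and the components of $D$, and use the sequence $0\to\cO(-D)\to\cO_Z\to\cO_D\to0$.

For $l>d$ we use induction on $l$. Let $H$ be a general hyperplane, and let $N^H$ be the cokernel of the morphism of Cartier systems $N\to N(H)$. The system $N$ is built from sheaves $R^ih_*\omega_Z$ by finitely many short exact sequences. We may assume that $H$ contains no associated point of any sheaf in these sequences, or of any higher direct image of these $\omega_Z$. Then the sequences remain exact under $(-)^H$, and adjunction gives $(R^ih_*\omega_Z)^H=R^ih_*\omega_{h^*H}$. Thus $N^H\in\cC_{l-1}$.

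If the operator on $N^H_s$ is surjective at a point of $H_s$, then so is $C_H$, by Nakayama's lemma. Hence $\Sigma(N_s)\cap H_s\subseteq\Sigma(N^H_s)$. Since $\Sigma(N_s)$ is projective, the bound for $N^H$ gives the bound for $N$.
\end{proof}

\begin{corollary}\label{clog}
Let $h:Z\to X$ be a projective morphism from a smooth variety to an affine scheme of finite type over $k$, generically finite onto its image. Let $B$ be a reduced snc divisor on $Z$.
\begin{itemize}
\item[(i)] We have $R^ih_*\omega_Z=0$ for $i>0$, and $C$ is surjective on $(h_*\omega_Z)_s$ for general $s$.
\item[(ii)] At the $(n-1)$-ordinary points, $C$ is surjective on $(h_*\omega_Z(B))_s$ outside a closed set of dimension less than $\dim Z-n$, and everywhere if $\dim Z\le n$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Grauert--Riemenschneider vanishing and Proposition \ref{pknown} to the Stein factorization of $h$.

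For (ii), embed $X$ in an affine space $\mathbb A\subseteq\PP$. Extend $h$ to $\bar h:\bar Z\to\PP$, where $\bar Z$ is smooth projective, $\bar h^{-1}(\mathbb A)=Z$, and the closure $\bar B$ is snc. The weight filtration of $Q=\omega_{\bar Z}(\bar B)/\omega_{\bar Z}$ is compatible with $C$. By taking residues, its graded pieces are sums of canonical sheaves of the closed strata of $\bar B$. Hence $\bar h_*Q\in\cC_{\dim Z-1}$. Over $\mathbb A$, the sheaf $h_*\omega_Z(B)$ is an extension of $\bar h_*Q$ by $h_*\omega_Z$. So (ii) follows from (i) and Proposition \ref{pcontrol}.
\end{proof}

\section{Du Bois singularities and $F$-injectivity}

Recall that a reduced scheme $X$ of finite type over $k$ is \emph{Du Bois} if $\cO_X\to R\varepsilon_*\cO_{X_\bullet}$ is a quasi-isomorphism for a hyperresolution $\varepsilon:X_\bullet\to X$. The scheme $X_s$ is \emph{$F$-injective} at a point if the trace of Frobenius is surjective there on every cohomology sheaf of $\omega^\bullet_{X_s}$.

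\begin{theorem}\label{tDB}
If $X$ is Du Bois, then at the $(n-1)$-ordinary points $X_s$ is $F$-injective in codimension $n$.
\end{theorem}

\begin{proof}
We may assume that $X$ is closed in an affine space, with closure $\bar X\subseteq\PP$. Put $l=\dim X$. Take the finite semi-simplicial scheme $\varepsilon:X_\bullet\to\bar X$ attached to the cubical hyperresolution constructed in \cite[Expos\'e I]{GNPP}. Its terms are smooth and projective, with $\dim X_j\le l-j$. Its only components of dimension $l$ are resolutions of components of $\bar X$.

Let $K$ be the Grothendieck dual on $\PP$ of $R\varepsilon_*\cO_{X_\bullet}$. The filtration by simplicial degree gives a morphism
\[
\alpha:R\varepsilon_{0*}\omega^\bullet_{X_0}\longrightarrow K
\]
whose cone is a successive extension of the complexes $R\varepsilon_{j*}\omega^\bullet_{X_j}[j]$ with $j\ge1$. Carry out this construction over $A$, and make the finitely many cohomology sheaves involved flat. It then commutes with reduction. Frobenius acts on the whole diagram $X_{\bullet,s}\to\bar X_s$. So the resulting long exact sequences are sequences of Cartier systems, and $K\to\omega^\bullet_{\bar X}$ is compatible with the trace maps.

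Consequently the cokernel of $\mathcal H^i(\alpha)$ lies in $\cC_{l-1}$. The image of $\mathcal H^i(\alpha)$ is a quotient of $\mathcal H^i(R\varepsilon_{0*}\omega^\bullet_{X_0})$. That sheaf is a direct sum of objects of $\cC_{l-1}$ and of sheaves covered by Corollary \ref{clog}(i). By Proposition \ref{pcontrol}, at the $(n-1)$-ordinary points $C$ is surjective on every $\mathcal H^i(K)_s$ in codimension $n$. Finally, $K\to\omega^\bullet_{\bar X}$ is a quasi-isomorphism over $X$, and remains one for general $s$.
\end{proof}

\section{Comparison of the ideals}

We begin with a single $\Q$-divisor. Let $X$ be a normal affine variety with $K_X=\Div\eta$. Let $\Gamma$ be a $\Q$-divisor such that
\[
m(K_X+\Gamma)=\Div u
\]
for some $m\ge2$ and some rational function $u$. Let $\pi:Y\to X$ be a projective log resolution, and write $K_Y+\Gamma_Y=\pi^*(K_X+\Gamma)$ with $K_Y=\Div_Y\eta$. Let $E$ be a reduced snc divisor containing the support of $\Gamma_Y$. For a reduced divisor $\Theta\le E$, and for $q=p^e\equiv1\pmod m$, put
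\[
I_\Theta=\pi_*\cO_Y(-\lfloor\Gamma_Y-\epsilon\Theta\rfloor),\qquad
\phi_e(h)=C^e\big(u^{(q-1)/m}h\eta\big)/\eta.
\]

\begin{proposition}\label{pkey}
At the $(n-1)$-ordinary points, $\phi_e(I_{\Theta,s})=I_{\Theta,s}$ in codimension $n$. The exceptional set can be taken independent of $e$.
\end{proposition}

\begin{proof}
Let $Y'$ be the normalization of $Y$ in $k(X)[v]/(v^m-u)$; it may be disconnected. Choose a $\mu_m$-equivariant projective resolution $Z\to Y'$ on which the preimage of $E$ is snc. Let $\rho:Z\to Y$ be the induced map, and put $B=(\rho^*\Theta)_{\mathrm{red}}$ and $D=K_Y+\Gamma_Y$. Then $\rho^*D=\Div v$. We claim that
\begin{equation}\label{edec}
\rho_*\omega_Z(B)=\bigoplus_{j=1}^{m}\omega_Y(-\lfloor jD-\epsilon\Theta\rfloor)\,v^{-j}.
\end{equation}

The left side is the sum of its eigensheaves. So let $\theta\ne0$ be a rational top form on $Y$, let $U\subseteq Y$ be open, and put $\Lambda=jD-\epsilon\Theta-\Div\theta$. The crepant pullback of $\Lambda$ to $Z$ is
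\[
\Lambda_Z=-\Div_Z(\theta v^{-j})-\epsilon\rho^*\Theta.
\]
Thus $\theta v^{-j}$ is a section of $\omega_Z(B)$ over $U$ exactly when all coefficients of $\Lambda_Z$ over $U$ are less than $1$. In that case the same is true of $\Lambda$ on $U$, because finite pullback multiplies $1$ minus a coefficient by the ramification index.

Conversely, suppose that the coefficients of $\Lambda|_U$ are less than $1$. Then $\Lambda|_U$ is at most its fractional part, which is supported on $E$. So $(U,\Lambda)$ is sub-klt, and so is its crepant pullback \cite[Proposition 5.20]{KM}. Finally, the coefficients of $\Lambda$ are less than $1$ exactly when $\Div\theta\ge\lfloor jD-\epsilon\Theta\rfloor$. This proves \eqref{edec}.

Push \eqref{edec} forward to $X$. The summand with $j=1$ becomes $I_\Theta\,\eta v^{-1}$, and the decomposition persists for general $s$. For $q\equiv1\pmod m$ we have
\[
C^e(\theta v^{-j})=C^e\big(u^{j(q-1)/m}\theta\big)\,v^{-j}.
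\]
So $C^e$ preserves each summand and acts on the first by $\phi_e$. Now apply Corollary \ref{clog}(ii) to the components of $Z$.
\end{proof}

\begin{theorem}\label{tmain}
For every triple, \eqref{T} and \eqref{S} hold in codimension $n$ at the $(n-1)$-ordinary points.
\end{theorem}

\begin{proof}
By passing to a finite open cover, we may assume that $X$ is affine and that a multiple of $K_X+\Delta$ is principal. By Lemma \ref{leasy} we only need
\[
\J(\lambda)_s\subseteq\tau(\lambda)\qquad\text{and}\qquad\J'(\lambda)_s\subseteq\sigma(\lambda).
\]
By Lemmas \ref{lspread} and \ref{lformal}(i), it suffices to treat $\lambda<b+1$.

Choose rational numbers $0=t_0<t_1<\dots<t_N=b+1$ that include every $t\in[0,b+1]$ for which $\Delta_Y+tG$ has an integer coefficient along a component of $G$. Then $\J(\lambda)$ is constant on $[t_{i-1},t_i)$ and $\J'(\lambda)$ is constant on $(t_{i-1},t_i]$, and likewise for their reductions.

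As in \cite[Proposition 4.3]{MS}, fix an integer $r>b+1$, and let $f\in\ba^r$ be a product of $r$ general linear combinations of generators of $\ba$. By Bertini's theorem $\Div_Yf=rG+H$, where $E+H$ is reduced and snc. Put $\Gamma_i=\Delta+(t_i/r)\Div f$. Then
\[
\Gamma_{i,Y}=\Delta_Y+t_iG+(t_i/r)H,\qquad 0\le t_i/r<1.
\]
Choose $m\ge2$ so that $m(K_X+\Delta)$ is principal and all $mt_i/r$ are integers. The map $\phi_e$ attached to $\Gamma_i$ then has the form
\[
\phi_e(h)=\phi\big(f^{t_i(q-1)/r}h\big),\qquad\phi\in\cD_e,\quad f^{t_i(q-1)/r}\in\ba^{t_i(q-1)}.
\]
So an ideal fixed by all these maps satisfies the hypothesis of Lemma \ref{lformal}(ii) with $t=t_i$. We apply Proposition \ref{pkey} to each $\Gamma_i$ with two choices of $\Theta$, and work outside the union of the finitely many exceptional sets.

First let $\Theta$ be the sum of the prime divisors with positive coefficient in $\Delta_Y+t_iG$. Then $I_\Theta=\J'(t_i)$, so $\J'(t_i)_s\subseteq\sigma(t_i)$. This covers $\lambda=0$. For $t_{i-1}<\lambda\le t_i$ it gives
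\[
\J'(\lambda)_s=\J'(t_i)_s\subseteq\sigma(t_i)\subseteq\sigma(\lambda).
\]

Next let $i\ge1$ and $\Theta=G_{\mathrm{red}}$. Then $I_\Theta=\J(t_{i-1})$, and its reduction lies in $\J(0)_s=\tau(0)$ by Proposition \ref{pknown}. For $t_{i-1}\le\lambda<t_i$, Lemma \ref{lformal}(ii) gives $\J(\lambda)_s=I_{\Theta,s}\subseteq\tau(\lambda)$.
\end{proof}

Theorems \ref{tDB} and \ref{tmain}, with Lemma \ref{lone}, prove Theorem B(a).

\section{Cones and isolated singularities}

For the converse we use cones, as in \cite{Mus,BST}. Very special triples suffice.

\begin{theorem}\label{tcone}
Theorem \textup{B(b)} holds with a triple $(X,0,(f))$, where $X$ has an isolated singularity and $K_X\sim0$. Of property \eqref{S}, only the case $\lambda=0$ is needed.
\end{theorem}

\begin{proof}
We first make a general observation. Let $W$ be a smooth projective variety, $L$ a line bundle, and $D$ a reduced snc divisor. Put $Y=\Spec_W\bigoplus_{j\ge0}L^j$, with zero section $W_0$, and let $D_Y$ be the preimage of $D$. Consider
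\[
M=H^0(Y,\omega_Y(W_0+D_Y))=\bigoplus_{j\ge0}H^0(W,\omega_W(D)\otimes L^j).
\]
In characteristic $p$, the operator $C$ sends degree $j$ to degree $j/p$, and kills it if $p\nmid j$. In degree zero it is the Cartier operator of $W$. Hence:
\begin{equation}\label{econe}
\text{if $C(M_s)=M_s$, then $C$ is bijective on $H^0(W_s,\omega_{W_s}(D_s))$.}
\end{equation}

By Lemma \ref{lone} we may assume that $\omega_V$ is ample. Take $W=V$ and $L=\omega_V$, and let $X=\Spec\bigoplus_{j\ge0} H^0(V,L^j)$. The map $Y\to X$ contracts $W_0$ and is an isomorphism elsewhere. Since $K_Y\sim-2W_0$, the module $\omega_X$ has a generator $\eta$.

With $D=0$ we have $\J'(0)\eta=M$. If $\sigma(0)=\J'(0)_s$, then $M_s=\sum_{e\ge1}C^e(M_s)=C(M_s)$. By \eqref{econe} and duality, $V_s$ is weakly ordinary.

Now let $D$ be the smooth divisor of a general $f\in H^0(V,L^l)$, with $l\gg0$. There is a $t<1$ such that $\J(\lambda)\eta=fM$ for $t\le\lambda<1$. If \eqref{T} holds, then Lemma \ref{lformal}(iii) with $q=p$ and $a=p-1$ gives
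\[
fM_s\subseteq C(f^pM_s)=fC(M_s).
\]
By \eqref{econe}, $C$ is bijective on $H^0(\omega_{V_s}(D_s))$, and hence on the subspace $H^0(\omega_{V_s})$.

Next choose a hypersurface $\{g=0\}\subseteq\PP^n$ birational to $V$. Let $W\to\PP^n$ be a log resolution that is an isomorphism off the hypersurface. Let $D$ be the reduced total transform, $V'\le D$ the strict transform, and $L$ the pullback of $\cO(1)$. Then $Y\to\mathbb A^{n+1}$ is a log resolution of $g$. By the argument just given, \eqref{T} for $g$ makes $C$ bijective on $H^0(\omega_{W_s}(D_s))$, and hence on $H^0(\omega_{W_s}(V'_s))$. As $W$ is rational and $n\ge2$, we have $H^0(\omega_W)=H^1(\omega_W)=0$. So the residue map and birational invariance give
\[
H^0(\omega_W(V'))\cong H^0(\omega_{V'})\cong H^0(\omega_V),
\]
compatibly with $C$ for general $s$.

The last case is the argument of \cite[Theorem 4.2]{BST}. The cone $X'$ over $V$ for a sufficiently ample line bundle is Du Bois \cite[Lemma 2.14]{BST}. The degree zero part of the top local cohomology of $X'_s$ at the vertex is $H^{n-1}(V_s,\cO)$. So Frobenius is injective on this group if $X'_s$ is $F$-injective.
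\end{proof}

\begin{proof}[Proof of Theorem A]
If (i) holds, every property that holds at the $(n-1)$-ordinary points holds on a dense set. Theorem B(a) therefore gives (ii), (iii), (iv) and their simultaneous versions in codimension $n$. By Theorem B(b), each of (ii), (iii) and (iv) implies (i), and so does Conjecture \ref{cT} for homogeneous polynomials in $n+1$ variables.
\end{proof}

We now give the exact criterion. Let $X$ be a normal affine variety of dimension $n\ge2$ with $\omega_X=\cO_X\eta$. Let $f\ne0$ vanish at a point $x$, and suppose that $X$ and the scheme $\Div f$ are smooth away from $x$. Choose a log resolution $\pi:Y\to X$ that is an isomorphism away from $x$, and a common multiple $m\ge2$ of the multiplicities of $G=\Div_Yf$.

Construct $h:Z\to X$ and $B$ as in Proposition \ref{pkey}, with $\Gamma=\frac1m\Div f$, $u=f$ and $\Theta=G_{\mathrm{red}}$. We choose $Z\to Y'$ to be an isomorphism away from $x$. Write $B=B_0+B_1$, where $B_0$ consists of the components over $x$. After further blowing up over $x$, we may assume that $B_1$ is smooth.

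\begin{theorem}\label{tiso}
For general $s$, the triple $(X,0,(f))$ satisfies \eqref{T} if and only if Frobenius is bijective on $H^{n-1}(B_{0,s},\cO_{B_{0,s}}(-B_{1,s}))$.
\end{theorem}

\begin{proof}
The ideal $\J(\lambda)$ is constant on each interval $[(j-1)/m,j/m)$, and $\J(\lambda+1)=f\J(\lambda)$. By \eqref{edec},
\[
N:=h_*\omega_Z(B)=\bigoplus_{j=1}^mM_jv^{-j},\qquad M_j=\J\big((j-1)/m\big)\,\eta.
\]
For $q\equiv1\pmod m$, the operator $C^e$ acts on $M_{j,s}$ by $\theta\mapsto C^e(f^{j(q-1)/m}\theta)$. If $C$ is surjective on $N_s$, then \eqref{T} follows from Lemma \ref{lformal}(i),(ii), Lemma \ref{leasy} and Proposition \ref{pknown}.

Conversely, assume \eqref{T}. Apply Lemma \ref{lformal}(iii) with $a=j(q-1)/m$ and $t=(j-1)/m$. Since $t\le(a+t)/q<j/m$, we get $M_{j,s}\subseteq C^e(f^aM_{j,s})$. So $C^e$, and hence $C$, is surjective on $N_s$.

By Corollary \ref{clog}(i) for $Z$ and for $B_1$, we have $R^1h_*\omega_Z(B_1)=0$, and $C$ is surjective on $(h_*\omega_Z(B_1))_s$ for general $s$. We thus have an exact sequence of Cartier systems
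\[
0\to h_*\omega_Z(B_1)\to N\to H^0(B_0,\omega_{B_0}(B_1))\to0.
\]
Hence $C$ is surjective on $N_s$ exactly when it is surjective on the reduction of the last term. Serre duality on $B_{0,s}$ finishes the proof.
\end{proof}

\begin{corollary}\label{cbranch}
Let $f\in k[x,y]$ be reduced, with only unibranch singularities. There is an $m$ such that $(\mathbb A^2,0,(f))$ satisfies \eqref{T} for all general $s$ with $p\equiv1\pmod m$. In particular, Conjecture \ref{cT} holds for $f$.
\end{corollary}

\begin{proof}
Away from the singular points both ideals equal $(f^{\lfloor\lambda\rfloor})$, so we may work near one singular point. Here $B_0$ is a nodal curve and $B_0\cap B_1$ is a finite reduced set. Frobenius is bijective on the functions on this set and on the nodes. So the condition of Theorem \ref{tiso} says that each component of $B_{0,s}$ is ordinary.

Take for $Y$ the minimal embedded resolution. Each exceptional curve is rational and, since the singularity is unibranch, meets the rest of $G$ in at most three points \cite[Chapter 3]{Wal}. The surface $Y'$ has cyclic quotient singularities, so the curves contracted by $Z\to Y'$ are rational. Every other component of $B_0$ is a cyclic cover of $\PP^1$, of degree dividing $m$, branched in at most three points. Such a curve is a quotient of the Fermat curve of degree $m$, which is ordinary when $p\equiv1\pmod m$ \cite{Yui}. Finally, the points $s$ with $p\equiv1\pmod m$ are dense, by Dirichlet's theorem.
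\end{proof}

\begin{remark}
Theorem A does not extend to two independent exponents. For every $p$, the polynomial $(x+y)(xy)^{p-1}$ lies in $(x^p,y^p)$. So the mixed test ideal of $(x+y)^{1/p}(xy)^{1-1/p}$ lies in $(x,y)$. The corresponding multiplier ideal is trivial, since the three coefficients are less than $1$ and their sum is less than $2$. See \cite{Per} for the fractal behavior of mixed test ideals.
\end{remark}

The exceptional set in Theorem B(a) is allowed to move with $s$, which suggests a final question.

\begin{question}
Can the exceptional set in Theorem B(a) be taken to be the reduction of a fixed closed subset of $X$ of codimension greater than $n$?
\end{question}

\end{document}
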